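\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Klt singularities of full rank]{Klt singularities of full rank via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

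\begin{abstract}
Moraga proved that an $n$-dimensional Fano type variety with a faithful action of $\zz_k^n$, for $k$ large, is log crepant equivalent toric and contains an open torus. He deduced that klt singularities of full rank degenerate to cones over finite quotients of such varieties. We give a short proof of both theorems. Its two deep inputs are the finiteness of minimal models and the boundedness of canonical Fano varieties. Elementary computations with Laurent polynomials replace bounded complements, the canonical bundle formula, reductive groups, and the characterization of toric varieties by complexity. The argument applies to all rationally connected log Calabi--Yau pairs and needs no chain condition on the coefficients.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regional fundamental group of a klt singularity is under good control in every dimension. It is finite~\cite{Xu14,Bra21}, and in dimension $n$ it has an abelian subgroup of bounded index generated by $n$ elements~\cite{BFMS22}. The latter fact is a local form of the Jordan property of Prokhorov and Shramov~\cite{PS16}, which rests on Birkar's boundedness theorem~\cite{Bir21}. Toric singularities attain the rank $n$, and one may ask how close to toric any other extremal example must be. Moraga answered this question, first in dimension three~\cite{Mor20a} and then in general~\cite{Mor20b}. The purpose of this article is to give a simpler proof of his result.

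We follow his terminology. A projective variety is \emph{log crepant equivalent toric} if, with a suitable boundary, it is crepant birational to a toric variety with its reduced toric boundary. An \emph{lce-tq singularity} is a klt orbifold cone over a finite quotient of such a variety.

\begin{introthm}[{\cite[Theorem 1]{Mor20b}}]\label{intro:local}
For every $n\geq 1$ there is an integer $N(n)$ with the following property. If $x\in (X,\Delta)$ is a klt singularity of dimension $n$ and $\pi_1^{\rm reg}(X,\Delta;x)$ contains $\zz_k^n$ with $k\geq N(n)$, then $x\in(X,\Delta)$ degenerates to an lce-tq singularity.
\end{introthm}

In~\cite{Mor20b} the coefficients of $\Delta$ are standard, or lie in a fixed set on which $N$ depends. We need no such restriction.

\subsection{Fano type varieties with actions of full rank}
A plt blow-up reduces Theorem~\ref{intro:local} to the following projective statement, which carries all the difficulty.

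\begin{introthm}[{\cite[Theorem 2]{Mor20b}}]\label{intro:proj}
For every $n\geq 1$ there is an integer $N(n)$ with the following property. Suppose that $A\simeq\zz_k^n$, with $k\geq N(n)$, acts faithfully on an $n$-dimensional Fano type variety $X$. Then there are a boundary $B$ on $X$ and an $A$-equivariant birational map $X\dashrightarrow X'=\pp^n$ such that:
\begin{enumerate}
\item $B$ is $A$-invariant, $(X,B)$ is log canonical, and $K_X+B\sim 0$;
\item the map is crepant from $(X,B)$ to $(X',B')$, where $B'$ is the sum of the coordinate hyperplanes;
\item $A$ acts on $X'$ as a subgroup of $\Gm^n\leqslant\Aut(X',B')$; and
\item the inverse map restricts to an open immersion $\Gm^n\hookrightarrow X$.
\end{enumerate}
\end{introthm}

In~\cite{Mor20b}, the group in (3) is printed as $\Aut(X,B)$. This is a misprint: the proof there gives the torus action on the toric model, and $X$ itself need not be toric (see~\cite[Example 7.1]{Mor20b} or Example~\ref{ex:nontoric}).

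We also prove the general forms of both theorems~\cite[Theorems 6.1--6.3]{Mor20b}, which allow boundaries and non-abelian groups. These are Theorems~\ref{thm:pairs} and~\ref{thm:local} below, and our hypotheses are weaker. The variety only has to be rationally connected and carry a log Calabi--Yau boundary. A positive lower bound on the coefficients replaces the descending chain condition.

\subsection{Relation to earlier work}
The only earlier proof that we know is the original one, to which the recent survey~\cite{Mor26} also refers. It chooses a bounded equivariant complement~\cite{Bir19}, runs an equivariant minimal model program, and treats the fibers by means of reductive groups and a fixed point theorem. It passes to the base by an effective canonical bundle formula. Several further minimal model programs and Galois covers then produce a pair to which the complexity criterion of~\cite{BMSZ18} applies.

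We keep the outer frame: fiber the variety in canonical Fano varieties, use boundedness on the fiber, and use induction on the base. This frame goes back to~\cite{PS16}. J.~Xu~\cite{Xu18} used it, with split tori acting on the generic fiber, to prove rationality when $A=\zz_p^n$ and $p$ is a large prime. Our bookkeeping of finite groups and the passage from Theorem~\ref{intro:proj} to Theorem~\ref{intro:local} follow~\cite{Mor20b}, and we include their proofs.

Inside this frame, we construct one birational model at each stage of the induction and take no covers. We do not invoke complements, the canonical bundle formula, reductive groups, or complexity. The Jordan property is used only for the statements about non-abelian groups. We do use~\cite{Bir21}, whose own proof relies on complements, and our constant $N(n)$ is not explicit.

The elementary devices below have classical sources. The description of stabilizers in Proposition~\ref{prop:fiber} is familiar from the study of subvarieties of tori~\cite{BZ95}. Lemma~\ref{lem:derivative} adapts the usual proof of Haj\'os's lemma, that a polynomial with $\ell+1$ terms has no non-zero root of multiplicity greater than $\ell$. The fibration of Section~\ref{sec:adjoint} is the adjoint fibration of Fujita and Batyrev--Tschinkel~\cite{BT98}. Steps 2 and 4 of the main proof are modelled on the Hilbert--Mumford criterion for tori and on polyhedral divisors~\cite{AH06}, respectively.

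\section{Sketch of the Proof}

Choose any $A$-invariant log canonical boundary $\Gamma$ with $K_X+\Gamma\sim_\qq 0$. Its index plays no role. We look for eigenfunctions $x_1,\dots,x_n$ generating $\kk(X)$ such that $B=-\dv(d\log x_1\wedge\dots\wedge d\log x_n)$ satisfies
\[
a_E(X,\Gamma)\geq(1-\epsilon)\,a_E(X,B)
\]
for every divisor $E$ over $X$, where $\epsilon<1/2$ is fixed. For a divisor $E$ on $X$, the integer $a_E(X,B)$ is then less than $2$. So $B$ is effective, and it is the boundary we want.

The inequality is proved by induction. An ample model gives a fibration $Y\to Z$ in canonical Fano varieties, with $Y$ birational to $X$. We embed the generic fiber by eigenvectors. Its stabilizer in the diagonal torus belongs to a finite list, so a large group forces the fiber to be toric. On this fiber, $\Gamma$ is given by a Laurent polynomial with widely spaced exponents. Few logarithmic derivatives are therefore needed to isolate each of its terms, which gives the inequality in the fiber direction. The products of terms of total exponent zero define a log Calabi--Yau structure on $Z$, to which the induction applies.

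Finally, the complement of the boundary in $Y$ is an open subset of $X$. Over the torus of $Z$ this complement is affine, and inverting one monomial turns it into $\Gm^n$.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed of characteristic zero, and boundaries have rational coefficients. We use the language of~\cite{KM98} and write $a_E(X,\Delta)$ for log discrepancies. Eigenvectors and eigenfunctions of a group are non-zero and have eigenvalues in $\kk$.

\subsection{Anticanonical sections}
In this subsection, we express log discrepancies in terms of the function field and prove the estimate that replaces complements.

Let $L$ be the function field of an $n$-dimensional variety. A \emph{valuation} of $L$ will mean either the trivial valuation or $b\cdot\ord_E$, where $b\in\qq_{>0}$ and $E$ is a prime divisor on a normal model. This class is stable under restriction to subfields containing $\kk$, by Abhyankar's inequality and~\cite[Lemma 2.45]{KM98}.

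\begin{definition}
A \emph{section of degree $m\geq1$} of $L$ is a non-zero element $s$ of $(\bigwedge^n\Der_\kk L)^{\otimes m}$. On each normal model $X$, it is a rational section of $-mK_X$. We set
\[
a(E,s):=1-\tfrac1m\ord_E(s),\qquad a(b\cdot\ord_E,s):=b\cdot a(E,s),
\]
and $a(v,s):=0$ if $v$ is trivial. For a finite non-empty set $\Sigma$ of sections, we set $a(v,\Sigma):=\max_{s\in\Sigma}a(v,s)$.
\end{definition}

Thus $a(E,s)$ is the log discrepancy of the sub-pair $(X,\frac1m\dv_X(s))$, for any normal projective model $X$. The section $s$ is regular on $X$ exactly when $a(E,s)\leq 1$ for all prime divisors $E\subset X$. For $h\in L^*$ we have
\begin{equation}\label{eq:rule}
a(v,hs)=a(v,s)-\tfrac1m v(h).
\end{equation}
For a transcendence basis $x=(x_1,\dots,x_n)$, let $\theta_x$ be the section of degree one dual to $d\log x_1\wedge\dots\wedge d\log x_n$.

\begin{lemma}\label{lem:theta}
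The number $a(E,\theta_x)$ is a non-negative integer. If $L=\kk(x)$ and $E$ has a center on $T=\Spec\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$, then $a(E,\theta_x)\geq1$, with equality only if $E$ is a divisor on $T$.
\end{lemma}

\begin{proof}
A wedge of logarithmic differentials has at most a simple pole along $E$. The second assertion holds because $T$ is smooth and $\dv_T(\theta_x)=0$.
\end{proof}

Now let $L=L_0(y_1,\dots,y_f)$ be purely transcendental over a function field $L_0$. We write $v_0$ for the restriction of $v$ to $L_0$. Let $z$ be a transcendence basis of $L_0$. For a section $\sigma=h\theta_z^m$ of $L_0$, put $\sigma\theta_y^m:=h\theta_{z,y}^m$. This section of $L$ does not depend on $z$. By~\eqref{eq:rule}, the number
\begin{equation}\label{eq:rho}
\rho(v):=a(v,\sigma\theta_y^m)-a(v_0,\sigma)
\end{equation}
depends on neither $\sigma$ nor $m$.

\begin{lemma}\label{lem:derivative}
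Let $g=\sum_u g_uy^u$ denote a non-zero Laurent polynomial over $L_0$.
\begin{enumerate}
\item Every valuation $v$ of $L$ satisfies $\rho(v)\geq0$. If each variable occurs in $g$ with at most $\ell+1$ distinct exponents, then
\[
v(g_uy^u)\geq v(g)-f\ell\,\rho(v)\quad\text{for all }u.
\]
\item Given a valuation $v_0$ of $L_0$ and $w\in\qq^f$, the formula $v(g)=\min_u(v_0(g_u)+\langle u,w\rangle)$ defines a valuation of $L$ with $\rho(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z$ with $a(v_0,\theta_z)=0$. If $v_0$ is trivial, any $z$ will do. If $v_0$ is a multiple of $\ord_P$, take a uniformizer together with lifts of a transcendence basis of $\kk(P)$. Then $\rho(v)=a(v,\theta_{z,y})\geq0$.

Let $D_i$ be the $L_0$-derivation $y_i\,\partial/\partial y_i$, and let $h\in L$ satisfy $D_ih\neq0$. Replacing $y_i$ by $h$ in $(z,y)$ gives another transcendence basis, whose section is $(h/D_ih)\,\theta_{z,y}$. Lemma~\ref{lem:theta} and~\eqref{eq:rule} yield
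\[
v(D_ih)\geq v(h)-\rho(v).
\]
Hence each operator $D_i-j$, with $j\in\zz$, lowers $v$ by at most $\rho(v)$. Fix an exponent $u$ of $g$. Apply to $g$ the product of the operators $D_i-j$, where $1\leq i\leq f$ and $j\neq u_i$ runs over the exponents of $y_i$ in $g$. There are at most $f\ell$ factors, and the result is a non-zero integer multiple of $g_uy^u$. This proves (1).

For (2), take a smooth model $Z$ of $L_0$ on which $\dv(\theta_z)$ is the smooth divisor $P$, or is zero if $v_0$ is trivial. On $Z\times(\pp^1)^f$, the divisor of $\theta_{z,y}$ is reduced with simple normal crossings. The valuation $v$ is monomial, with rational weights, with respect to this divisor. So it is trivial or a multiple of a log canonical place.
\end{proof}

\subsection{Large groups}
In this subsection, we fix the measure of size used for finite groups.

\begin{definition}
A finite group is \emph{$(n,N)$-large} if none of its subgroups of index at most $N$ can be generated by fewer than $n$ elements.
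\end{definition}

A group with $g_n\geq N$ in the notation of~\cite{Mor20b} is $(n,N)$-large by definition. So is $\zz_k^n$ for $k>N$, since $n-1$ elements generate a subgroup of order at most $k^{n-1}$.

\begin{lemma}\label{lem:groups}
Let $1\to A'\to A\to A''\to1$ be an exact sequence of finite abelian groups. Suppose that $A'$ and $A''$ have subgroups of indices $N'$ and $N''$, generated by $j'$ and $j''$ elements. Then $A$ has a subgroup of index at most $N'N''$ generated by $j'+j''$ elements.

In particular, if $A$ is $(n,NM)$-large and one of $A',A''$ has a subgroup of index at most $M$ generated by $j$ elements, then the other is $(n-j,N)$-large.
\end{lemma}

\begin{proof}
Take the generators of the first subgroup together with lifts of the generators of the second.
\end{proof}

\subsection{Minimal models and Fano varieties}
In this subsection, we state the two deep theorems on which the proof depends.

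\begin{theorem}[{\cite[Corollaries 1.1.5 and 3.9.2]{BCHM10}}]\label{thm:bchm}
Let $W$ be a smooth projective variety with $K_W$ not pseudo-effective, and let $H$ be a big semiample divisor. Let $\tau>0$ be the least number for which $K_W+\tau H$ is pseudo-effective. Then $\tau$ is rational. There are a rational number $\tau'>\tau$ and a birational contraction $\phi\colon W\dashrightarrow W'$ to a normal projective variety such that, for every rational $t\in[\tau,\tau']$, the map $\phi$ is $(K_W+tH)$-non-positive and $\phi_*(K_W+tH)$ is semiample.
\end{theorem}

Non-positivity means that, on a common resolution, the pull-back of $K_W+tH$ exceeds that of $\phi_*(K_W+tH)$ by an effective divisor exceptional over $W'$. The cited results apply because, for $t$ near $\tau$, the divisor $tH$ is $\mathbb{R}$-linearly equivalent to a klt boundary which is affine in $t$ and has a fixed general ample part.

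\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
For every $n$ there are positive integers $m_0,r_0,d$ with the following property. Let $F$ be a geometrically integral Fano variety with canonical singularities, of dimension at most $n$, over a field of characteristic zero. Then $-m_0K_F$ is a very ample Cartier divisor. Its complete linear system embeds $F$ in $\pp^r$, with $r\leq r_0$, as a subscheme cut out by forms of degree $d$.
\end{theorem}

This is the usual projective form of boundedness. The field is immaterial, since the assertion is insensitive to field extensions and $F$ descends to a field that embeds in $\mathbb{C}$. We also use that Fano type varieties are rationally connected~\cite{Zha06}.

\section{Anticanonically embedded generic fibers}

In this section, we find toric coordinates on the generic fiber of an equivariant Fano fibration. Besides Theorem~\ref{thm:bab}, the main tool is linear algebra.

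\begin{proposition}\label{prop:fiber}
For every $n$ there is a positive integer $c=c(n)$, non-decreasing in $n$, with the following property. Let $\pi\colon Y\to Z$ be a contraction of normal projective varieties of relative dimension $f$, with $1\leq f\leq n$. Assume that $Y$ is canonical and that $-K_Y$ is $\pi$-ample. Let $A\leqslant\Aut(Y)$ be a finite abelian group whose action descends to $Z$, with kernel $A_F$. Let $F$ be the generic fiber, a variety over $L_0=\kk(Z)$.

Then $A_F$ has a subgroup of index at most $c$ generated by $f$ elements. If $A_F$ is $(f,k_0)$-large with $k_0\geq c$, then there are $A$-eigenfunctions $y_1,\dots,y_f$ such that:
\begin{enumerate}
\item $\theta_y=\bigwedge_i y_i\,\partial/\partial y_i$ is a regular section of $-K_F$, and $y$ maps its non-vanishing locus isomorphically onto $\mathbb{G}^f_{m,L_0}$;
\item if $g\theta_y^m\in H^0(F,-mK_F)$ and $g$ is an $A_F$-eigenfunction, then $g$ is a Laurent polynomial in $y$ in which each variable occurs with at most $cm/k_0+1$ distinct exponents.
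\end{enumerate}
\end{proposition}

\begin{proof}
Take $m_0,r_0,d$ from Theorem~\ref{thm:bab}. The whole group $A$ acts $\kk$-linearly on $H^0(F,-m_0K_F)$, so this space is spanned by $A$-eigenvectors. Choose an $L_0$-basis $s_0,\dots,s_r$ among them and use it to embed $F$ in $\pp^r$. Over $\overline{L_0}$, let $S$ be the stabilizer of $F$ in the diagonal torus $\Gm^r$. Then $A_F\leqslant S$.

We claim that $S$ belongs to a finite list depending only on $n$. The group $S$ is the stabilizer of the space of forms of degree $d$ vanishing on $F$. In a reduced echelon basis of this space, each form has a monomial that appears in no other. So a diagonal element $\gamma$ preserves the space exactly when it rescales every basis form. Hence $S$ is defined by some of the finitely many equations $\gamma^\alpha=\gamma^\beta$ with $|\alpha|=|\beta|=d$, which proves the claim.

For each connected member of the list, fix an isomorphism onto it from a standard torus, written $y\mapsto[y^{\mu_0}:\dots:y^{\mu_r}]$. Let $c$ bound the entries of all the differences $\mu_i-\mu_j$, and also the number of components of every member of the list.

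The group $S$ acts freely on the non-empty open set $F^\circ=F\cap\Gm^r$, so $\dim S\leq f$. The subgroup $A_F\cap S^0$ has index at most $c$ in $A_F$ and is generated by $\dim S$ elements. This proves the first assertion.

Suppose that $A_F$ is $(f,k_0)$-large. Then $\dim S=f$. Since $F^\circ$ is geometrically integral, it becomes a single coset of $S^0$ over $\overline{L_0}$, and so $S=S^0$. Extend the coordinates $y_1,\dots,y_f$ of $S$ to characters of $\Gm^r$. On $F$ they are Laurent monomials in the $s_j/s_0$, hence $A$-eigenfunctions. They define a morphism $F^\circ\to\mathbb{G}^f_{m,L_0}$, which is an isomorphism because it is one over $\overline{L_0}$. Thus $F$ is a toric variety with torus $F^\circ$, and $\dv(\theta_y)$ is its toric boundary~\cite[\S8.2]{CLS11}. This proves (1).

In (2), the function $g$ is regular on $F^\circ$, so it is a Laurent polynomial. Up to factors in $L_0^*$, the function $s_j/s_0$ equals $y^{\mu_j-\mu_0}$, and the unit $s_0/\theta_y^{m_0}$ of $F^\circ$ is a monomial. For $l\gg0$, the section $(g\theta_y^m)^{lm_0}$ is a form of degree $lm$ in the $s_j$. So the exponents of $y_i$ in $g^{lm_0}$ lie in an interval of length $clm$. The extreme exponents scale under powers, so those of $g$ lie in an interval of length $cm$.

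Finally, write $A_F\simeq\zz_{k_1}\oplus\dots\oplus\zz_{k_f}$ with $k_1\mid\dots\mid k_f$. Largeness gives $k_1>k_0$. As $A_F$ contains $\zz_{k_1}^f$, it contains all the $k_1$-torsion of $S\simeq\Gm^f$. The exponents of the eigenfunction $g$ are therefore congruent to each other modulo $k_1$, and (2) follows.
\end{proof}

\section{Adjoint fibrations}\label{sec:adjoint}

In this section, we construct the fibration. We use ample models, which are automatically equivariant and need no $\qq$-factoriality.

\begin{proposition}\label{prop:adjoint}
Let $X$ be a normal projective rationally connected variety of positive dimension, and let $A\leqslant\Aut(X)$ be finite. There are an $A$-equivariant birational map $X\dashrightarrow Y$ and an $A$-equivariant contraction $\pi\colon Y\to Z$ of normal projective varieties such that:
\begin{enumerate}
\item $\dim Z<\dim Y$, the variety $Y$ is canonical, and $-K_Y$ is $\pi$-ample;
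\item every section $s$ that is regular on $X$ is regular on $Y$, and $Y\dashrightarrow X$ restricts to an open immersion on $Y\setminus\supp\dv_Y(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\colon W\to X$ be a resolution, and let $H$ be the pull-back of an $A$-invariant ample divisor. As $W$ is uniruled, Theorem~\ref{thm:bchm} applies. Fix a rational $t\in(\tau,\tau')$. Let $W'\to Y$ and $W'\to Z$ be the contractions defined by $\phi_*(K_W+tH)$ and $\phi_*(K_W+\tau H)$. The divisor $K_W+tH$ is big and $K_W+\tau H$ is not. So $Y$ is birational to $X$, and $\dim Z<\dim X$. The varieties $Y$ and $Z$ are the Proj of the section rings of these two divisors. The rings do not depend on the resolution, so $A$ acts on them, and the maps from $X$ to $Y$ and $Z$ are equivariant.

A curve contracted by $W'\to Y$ has degree zero on both semiample divisors $\phi_*(K_W+\tau H)$ and $\phi_*(K_W+\tau'H)$. Hence both descend to $Y$. It follows that $K_Y$ and the push-forward $H_Y$ of $H$ are $\qq$-Cartier, and that $W'\to Z$ factors through a contraction $\pi\colon Y\to Z$. The divisor $M:=K_Y+tH_Y$ is ample and $K_Y+\tau H_Y$ is $\pi$-trivial. So $-K_Y$ is $\pi$-ample.

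Replace $W$ by a higher resolution with a morphism $q\colon W\to Y$. Then
\[
K_W+tH=q^*M+R,
\]
with $R$ effective and $q$-exceptional. Since $H$ is nef, the negativity lemma~\cite[Lemma 3.39]{KM98} gives $q^*H_Y\geq H$. Thus $K_W-q^*K_Y=R+t(q^*H_Y-H)\geq0$, and (1) follows.

Let $s$ be a section of degree $m$ that is regular on $X$. Put
\begin{equation}\label{eq:xi}
\Xi:=R+\tfrac1m\dv_W(s)\sim_\qq tH-q^*M.
\end{equation}
The divisor $-\Xi$ is $p$-nef and $p_*\Xi\geq0$, so $\Xi\geq0$ by the negativity lemma. Therefore $\frac1m\dv_Y(s)=q_*\Xi$ is effective. It is $\qq$-Cartier and $\Xi$ is $q$-nef, so the same lemma gives $\Xi\leq q^*q_*\Xi$. Hence $\Xi$ is disjoint from $q^{-1}(V)$, where $V:=Y\setminus\supp\dv_Y(s)$.

Let $C\subset W$ be an irreducible curve meeting $q^{-1}(V)$. If $q$ contracts $C$, then $\Xi\cdot C=0$. So $H\cdot C=0$ by~\eqref{eq:xi}, and $p$ contracts $C$. If $p$ contracts $C$, then $0\leq\Xi\cdot C=-q^*M\cdot C$, so $q$ contracts $C$. In both cases $C\subset q^{-1}(V)$. The fibers of $p$ and $q$ are connected and projective, so their fibers through any point of $q^{-1}(V)$ coincide. Since $p_*\mathcal{O}_W=\mathcal{O}_X$ and $q_*\mathcal{O}_W=\mathcal{O}_Y$, this identifies $V$ with an open subset of $X$.
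\end{proof}

We record a known consequence (cf.~\cite{PS16}), which comes for free here.

\begin{corollary}\label{cor:rank}
A finite abelian group acting faithfully on a normal projective rationally connected variety of dimension $n$ has a subgroup of index at most $c(n)^n$ generated by $n$ elements.
\end{corollary}

\begin{proof}
This is clear for $n=0$. Otherwise, take the fibration of Proposition~\ref{prop:adjoint}. Its base is rationally connected. Apply the first assertion of Proposition~\ref{prop:fiber} to $A_F$ and induction to $A/A_F$, and conclude by Lemma~\ref{lem:groups}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of the projective theorem}
In this subsection, we prove a statement adapted to induction and deduce Theorem~\ref{intro:proj} from it. A finite set of sections takes the place of the log Calabi--Yau boundary.

\begin{theorem}\label{thm:main}
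For every $n\geq0$ and $0<\epsilon<1/2$ there is an integer $N(n,\epsilon)$ with the following property. Let $X$ be a normal projective rationally connected variety of dimension $n$. Let $A\leqslant\Aut(X)$ be a finite abelian group which is $(n,N(n,\epsilon))$-large. Let $\Sigma\subset H^0(X,-mK_X)$, for some $m\geq1$, be a finite non-empty set of $A$-eigenvectors with $a(v,\Sigma)\geq0$ for every valuation $v$. Then there are $A$-eigenfunctions $x=(x_1,\dots,x_n)$ such that:
\begin{enumerate}
\item $a(v,\Sigma)\geq(1-\epsilon)\,a(v,\theta_x)$ for every valuation $v$;
\item $\theta_x$ is regular on $X$; and
\item $x$ maps an open subset of $X$ isomorphically onto $\Gm^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $n$. The case $n=0$ is trivial, with $N(0,\epsilon)=1$. For $n\geq1$, put
\[
c:=c(n),\qquad k_0:=\lceil nc/\epsilon\rceil,\qquad N(n,\epsilon):=c^n\max\{k_0,N(n-1,\epsilon)\}.
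\]

\medskip
\textit{Step 1:} In this step, we pass to a fibration with toric generic fiber.
\medskip

Let $\pi\colon Y\to Z$ be given by Proposition~\ref{prop:adjoint}, and let $f\geq1$ be its relative dimension. The elements of $\Sigma$ are regular on $Y$. The variety $Z$ is rationally connected, and $A_Z:=A/A_F$ acts faithfully on it. By Lemma~\ref{lem:groups} and Proposition~\ref{prop:fiber}, the group $A_Z$ is $(n-f,N(n-f,\epsilon))$-large. By Lemma~\ref{lem:groups} and Corollary~\ref{cor:rank}, the group $A_F$ is $(f,k_0)$-large. Let $y=(y_1,\dots,y_f)$ be the eigenfunctions of Proposition~\ref{prop:fiber}. Then $\kk(X)=L_0(y)$ with $L_0=\kk(Z)$, and we use the notation of~\eqref{eq:rho}.

\medskip
\textit{Step 2:} In this step, we construct a set of sections $\Sigma_Z$ on the base.
\medskip

Fix a transcendence basis $z$ of $L_0$. Write each $s\in\Sigma$ as $g\theta_{z,y}^m$. Proposition~\ref{prop:fiber}(2) applies to $g$, so we may expand $s$ in powers of $y$. List the non-zero terms of all the elements of $\Sigma$ as
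\[
y^{u_j}\sigma_j\theta_y^m,\qquad j\in J,
\]
where $u_j\in\zz^f$ and $\sigma_j$ is a section of degree $m$ of $L_0$. The group $A$ preserves $L_0$, fixes $\theta_y$, and rescales each monomial in $y$. By uniqueness of the expansion, each $\sigma_j$ is an $A_Z$-eigenvector. By~\eqref{eq:rule} and~\eqref{eq:rho},
\[
a(v,y^{u_j}\sigma_j\theta_y^m)=a(v_0,\sigma_j)-\tfrac1m v(y^{u_j})+\rho(v).
\]
Since $fcm/k_0\leq\epsilon m$, Lemma~\ref{lem:derivative}(1) shows that this number is at most $a(v,s)+\epsilon\rho(v)$, where $s$ is the section containing the term. Hence
\begin{equation}\label{eq:terms}
a(v,\Sigma)\geq a(v_0,\sigma_j)-\tfrac1m v(y^{u_j})+(1-\epsilon)\rho(v)
\qquad\text{for all $v$ and $j$.}
\end{equation}

Consider the rational polytope
\[
Q:=\Big\{\lambda\in\mathbb{R}_{\geq0}^J \;\Big|\; \sum_j\lambda_j=1,\ \sum_j\lambda_ju_j=0\Big\}.
\]
Let $v_0$ be any valuation of $L_0$, possibly trivial. For $w\in\qq^f$, let $v$ be the extension of $v_0$ in Lemma~\ref{lem:derivative}(2). The value of $v$ on a Laurent polynomial is the least value on its terms, so
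\[
0\leq a(v,\Sigma)=\max_j\big(a(v_0,\sigma_j)-\tfrac1m\langle u_j,w\rangle\big).
\]
Thus the system of strict inequalities $\langle u_j,w\rangle>m\,a(v_0,\sigma_j)$ has no rational solution, and hence no real one. By Farkas' lemma, some $\lambda\in Q$ satisfies $\sum_j\lambda_ja(v_0,\sigma_j)\geq0$. In particular, $Q$ is not empty.

Let $l$ be a common denominator of the vertices of $Q$, and define
\[
\Sigma_Z:=\Big\{\prod_j\sigma_j^{\,l\lambda_j}\;\Big|\;\lambda\text{ is a vertex of }Q\Big\}.
\]
This is a finite set of $A_Z$-eigenvectors of degree $lm$, and for every $v_0$ we have
\begin{equation}\label{eq:baselc}
a(v_0,\Sigma_Z)=\max_{\lambda\in Q}\sum_j\lambda_j\,a(v_0,\sigma_j)\geq0.
\end{equation}
Averaging~\eqref{eq:terms} with weights $\lambda\in Q$ cancels the terms $v(y^{u_j})$. We obtain
\begin{equation}\label{eq:base}
a(v,\Sigma)\geq a(v_0,\Sigma_Z)+(1-\epsilon)\rho(v)\qquad\text{for all }v.
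\end{equation}

\medskip
\textit{Step 3:} In this step, we use the induction on the base to prove (1) and (2).
\medskip

Let $P\subset Z$ be a prime divisor, and let $E\subset Y$ be a prime divisor dominating it. Then $\ord_E$ restricts to $e\cdot\ord_P$ with $e\geq1$. By~\eqref{eq:base},
\[
1\geq a(E,\Sigma)\geq e\cdot a(P,\Sigma_Z).
\]
So the elements of $\Sigma_Z$ are regular on $Z$. In view of~\eqref{eq:baselc}, the induction hypothesis applies to $Z$, $A_Z$, and $\Sigma_Z$. From now on, let $z=(z_1,\dots,z_{n-f})$ be the eigenfunctions it provides, and let $U_Z\simeq\Gm^{n-f}$ be the corresponding open subset of $Z$. Put $x:=(z,y)$. By~\eqref{eq:base} and~\eqref{eq:rho},
\[
a(v,\Sigma)\geq(1-\epsilon)\big(a(v_0,\theta_z)+\rho(v)\big)=(1-\epsilon)\,a(v,\theta_x).
\]
This is (1). For a prime divisor $E\subset X$, it gives $a(E,\theta_x)\leq1/(1-\epsilon)<2$. The left side is an integer, so it is at most $1$. This is (2).

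\medskip
\textit{Step 4:} In this step, we rescale $y$ by functions on the base to obtain (3).
\medskip

By Proposition~\ref{prop:adjoint}(2), the section $\theta_x$ is regular on $Y$, and
\[
V:=\pi^{-1}(U_Z)\setminus\supp\dv_Y(\theta_x)
\]
is identified with an open subset of $X$. It is affine, because $U_Z$ is affine and $\dv_Y(\theta_x)\sim-K_Y$ is $\pi$-ample. By Proposition~\ref{prop:fiber}(1), the functions $y$ identify the generic fiber of $V\to U_Z$ with $\mathbb{G}^f_{m,L_0}$. If $Z$ is a point, we are done.

Let $E$ be a vertical prime divisor of $\pi^{-1}(U_Z)$. Then $\ord_E$ restricts to $e\cdot\ord_P$, where $e$ is a positive integer and $P$ has a center on $U_Z$. As $\rho\geq0$, we have
\[
1\geq a(E,\theta_x)\geq e\cdot a(P,\theta_z).
\]
By Lemma~\ref{lem:theta}, it follows that $e=1$, that $P$ is a divisor on $U_Z$, and that $a(E,\theta_x)=1$. In particular, $E$ meets $V$.

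Put $w(E):=(\ord_Ey_1,\dots,\ord_Ey_f)$, which is zero for all but finitely many $E$. For a prime divisor $P\subset U_Z$, let $w(P)$ be the lexicographically least $w(E)$ with $E$ lying over $P$. The divisor $\sum_Pw(P)_i\,P$ is $A$-invariant, because $y$ consists of eigenfunctions. Let $h_i\in L_0^*$ be an equation of its closure in the affine space $\Spec\kk[z]$. The group $A$ acts diagonally on this space, whose units are constant. So $h_i$ is an eigenfunction.

Replace $y_i$ by $y_i/h_i$. This changes neither $\theta_x$ nor $V$, and $y$ still identifies the generic fiber with the torus. Since $e=1$, it subtracts $w(P)$ from $w(E)$. Now every $w(E)$ is lexicographically non-negative, and over every $P$ there is some $E$ with $w(E)=0$.

Choose $u\in\zz^f$ with $\langle u,w(E)\rangle>0$ for the finitely many non-zero $w(E)$. Then $y^u$ is regular on the normal variety $V$. Let $U\subset V$ be the affine open set where it does not vanish. The vertical divisors meeting $U$ are those with $w(E)=0$. So the $y_i$ are units on $U$, and $x$ defines a birational morphism
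\[
U\longrightarrow T:=U_Z\times\Gm^f=\Gm^n.
\]

We compare the prime divisors of $U$ and $T$ as valuations. A prime divisor $E$ of $U$ has $a(E,\theta_x)=1$, so it is a divisor on $T$ by Lemma~\ref{lem:theta}. Conversely, every horizontal prime divisor of $T$ appears on $U$, because the generic fibers agree. A vertical one is $P\times\Gm^f$, the only prime divisor of $T$ over $P$. Since $U$ has a prime divisor over $P$, this one appears on $U$ as well. The coordinate ring of a normal affine variety is the intersection of the valuation rings of its prime divisors. Hence $U\simeq T$, which is (3).
\end{proof}

We now return to the language of pairs. For the last assertion below, we use the Jordan property~\cite[Theorem 1.8]{PS16}, made unconditional by~\cite{Bir21}. It gives a constant $J(n)$ such that every finite group acting faithfully on a rationally connected $n$-fold has a normal abelian subgroup of index at most $J(n)$.

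\begin{theorem}\label{thm:pairs}
Fix $n$ and $0<\epsilon<1/2$, and put $N=N(n,\epsilon)$. Let $X$ be a normal projective rationally connected variety of dimension $n$. Let $\Delta$ be a boundary whose non-zero coefficients exceed $\epsilon$. Assume that there is a log canonical pair $(X,\Gamma)$ with $\Gamma\geq\Delta$ and $K_X+\Gamma\sim_\qq0$.
\begin{enumerate}
\item If $A\leqslant\Aut(X,\Delta)$ is finite, abelian, and $(n,N)$-large, then the conclusions of Theorem~\ref{intro:proj} hold with a reduced boundary $B\geq\Delta$.
\item This $B$ is the only $A$-invariant reduced divisor for which $(X,B)$ is log canonical and $K_X+B\sim0$.
\item If $G\leqslant\Aut(X,\Delta)$ is finite and $(n,J(n)N)$-large, then \textup{(1)} applies to a normal abelian subgroup $A\leqslant G$ of index at most $J(n)$, and $B$ is $G$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After averaging, we may assume that $\Gamma$ is $A$-invariant. Write $m\Gamma=\dv_X(s)$ for a section $s$ of some degree $m$. It is an eigenvector because $X$ is projective. Apply Theorem~\ref{thm:main} to $\Sigma=\{s\}$, and put $B:=\dv_X(\theta_x)$.

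The divisor $B$ is effective and $A$-invariant, and $K_X+B\sim0$. By Lemma~\ref{lem:theta}, it is reduced and $(X,B)$ is log canonical. The functions $x$ give a birational map $X\dashrightarrow\pp^n$ whose inverse is an open immersion on $\Gm^n$. The map is crepant, because the divisor of $\theta_x$ on $\pp^n$ is the toric boundary. The group $A$ acts faithfully on $\kk(x)$ by rescaling the $x_i$, so it acts as a subgroup of $\Gm^n$. Finally, for a component $E$ of $\Delta$ we have
\[
(1-\epsilon)\,a(E,\theta_x)\leq a(E,s)<1-\epsilon.
\]
So $a(E,\theta_x)=0$, and $B\geq\Delta$.

(2) Let $B_1$ be another such divisor. Apply (1) with $\Delta=\Gamma=\frac12(B+B_1)$. The resulting reduced divisor contains $B$ and $B_1$ and is linearly equivalent to both. Hence $B=B_1$.

(3) A normal abelian subgroup $A$ of index at most $J(n)$ is $(n,N)$-large. Each $G$-translate of $B$ is $A$-invariant, so it equals $B$ by (2).
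\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:proj}]
A Fano type variety is rationally connected, and it has a klt boundary $\Gamma\sim_\qq-K_X$ by the base point free theorem. For $k>N(n,1/3)$, apply Theorem~\ref{thm:pairs}(1) with $\Delta=0$.
\end{proof}

The positive elements of a set with the descending chain condition are bounded away from zero. So Theorem~\ref{thm:pairs} also contains~\cite[Theorems 6.1 and 6.2]{Mor20b}.

\subsection{Proof of the local theorem}
In this subsection, we apply the projective theorem to the exceptional divisor of a plt blow-up. We use two standard facts about a klt singularity $x\in(X,\Delta)$ of dimension at least two.
\begin{enumerate}
\item[(a)] There is a projective birational morphism $X'\to X$, an isomorphism away from $x$, whose fiber over $x$ is supported on a prime divisor $E$, such that $-E$ is ample over $X$ and $(X',\Delta'+E)$ is plt. Here $\Delta'$ is the strict transform of $\Delta$. See~\cite[Lemma 1]{Xu14}.
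\item[(b)] For such an $E$, the extended Rees algebra of $\ord_E$ defines a flat degeneration of $x\in(X,\Delta)$ to a klt orbifold cone over $E$, polarized by $-E|_E$. See~\cite[\S2.4]{LX20} and~\cite[\S2.5]{HLM20}.
\end{enumerate}

\begin{theorem}\label{thm:local}
Let $x\in(X,\Delta)$ be a klt singularity of dimension $n$, and put $N:=J(n-1)\,N(n-1,1/3)$. If $\pi_1^{\rm reg}(X,\Delta;x)$ has a finite $(n,N)$-large subgroup, then $x\in(X,\Delta)$ degenerates to an lce-tq singularity.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Let $A$ be the given subgroup, and choose a finite quotient $G$ of $\pi_1^{\rm reg}(X,\Delta;x)$ into which $A$ injects. By the definition of the regional fundamental group, $G$ is the group of a Galois cover $Y\to X$ of an \'etale neighborhood of $x$. The point $x$ has a single preimage $y$, and $K_X+\Delta$ pulls back to $K_Y+\Delta_Y$ with $\Delta_Y\geq0$.

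Take $X'\to X$ as in (a). Over this neighborhood, let $Y'$ be the normalization of $X'$ in $\kk(Y)$. Let $E_Y$ be the reduced preimage of $E$, and let $\Delta_{Y'}$ be the strict transform of $\Delta_Y$. Then $K_{Y'}+\Delta_{Y'}+E_Y$ is the pull-back of $K_{X'}+\Delta'+E$. So it is anti-ample over $Y$, and the pair is plt by~\cite[Proposition 5.20]{KM98}. The divisor $E_Y$ is connected, being the fiber of $Y'\to Y$ over $y$. It is normal by~\cite[Proposition 5.51]{KM98}, hence irreducible. By adjunction, it is a Fano type variety of dimension $n-1$. Moreover, $E=E_Y/G$.

The kernel of the action of $A$ on $E_Y$ lies in the inertia group of a prime divisor, so it is cyclic. Taking preimages in $A$ of subgroups of the image preserves the index and adds at most one generator. So the image of $A$ in $\Aut(E_Y)$ is $(n-1,N)$-large. By Theorem~\ref{thm:pairs}, applied with zero boundary, $E_Y$ is log crepant equivalent toric. The cone over $E=E_Y/G$ in (b) is therefore an lce-tq singularity.
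\end{proof}

Theorem~\ref{intro:local} is the case $A=\zz_k^n$ with $k>N$. It uses only part (1) of Theorem~\ref{thm:pairs}, and so does not need the Jordan property.

\section{Examples}

In this section, we show that $X$ need not be toric in Theorem~\ref{intro:proj}, and that $\epsilon$ cannot be removed from Theorem~\ref{thm:pairs}.

\begin{example}\label{ex:nontoric}
Let $k\geq3$, and let $X$ be the blow-up of $\pp^2$ at the points $[1:\zeta:0]$ with $\zeta^k=1$. The diagonal action of $\zz_k^2$ lifts to $X$. Let $C$ be the strict transform of the line through these points, and let $H$ be the pull-back of a line. The divisor
\[
-\big(K_X+(1-\tfrac1k)C\big)\sim_\qq\tfrac1kC+2H
\]
is nef and big, so $X$ is of Fano type. A faithful action of $\Gm^2$ on $X$ would descend to $\pp^2$ and fix three collinear points, which is impossible. So $X$ is not toric.
\end{example}

\begin{example}
Let $\zz_k$ act on $\pp^1$ by roots of unity, with $k\geq3$, and let $\Delta=\frac2k\sum_{\zeta^k=1}[\zeta]$. This is an invariant klt boundary with $K_{\pp^1}+\Delta\sim_\qq0$. No reduced anticanonical divisor contains it. So a lower bound on the coefficients is necessary in Theorem~\ref{thm:pairs}, and $N(1,\epsilon)$ must grow at least linearly in $1/\epsilon$. For fixed $n$, the constant in our proof has exactly this order of growth.
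\end{example}

\end{document}
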